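# Stabilizer states as nondegenerate eigenstates of few-body Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many parties a Hamiltonian must couple in order to have a given multipartite-entangled state as a *nondegenerate* eigenstate. The answer was known for Greenberger-Horne-Zeilinger (GHZ) states and for special examples. We determine it, within one unit, for every stabilizer state. If $\eta$ is the least weight in which the stabilizer group can be generated, the minimal order of the interactions is $\lceil\eta/2\rceil$ or $\lceil\eta/2\rceil+1$. The larger value is forced by time reversal in an infinite family of states. The smaller one is attained by all Calderbank-Shor-Steane (CSS) states with $\eta\not\equiv2 \pmod 4$. As applications, we obtain two-body Hamiltonians for a six-qubit Maximally Multipartite Entangled State (MMES) and for honeycomb cluster states, and we show that the minimal order for perfect stabilizer MMES of $n$ parties is $n/4+O(1)$.

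## 1. Introduction

In a highly multipartite-entangled state, much of the information is invisible to any small group of parties. Two standard examples are the GHZ states and the MMES, which minimize the purity averaged over balanced bipartitions [1]. Physical interactions, on the other hand, couple few parties at a time. It is therefore natural to ask whether a few-body Hamiltonian can single out such a state by its energy.

For ground states the answer is largely negative [2,3]. Excited states offer more freedom. Facchi, Florio, Pascazio and Pepe found two-body Hamiltonians with a nondegenerate MMES eigenstate for three, four and five qubits [4]. They also proved that $\lceil n/2\rceil$-body interactions are necessary and sufficient for the $n$-qubit GHZ state [5]. These results are reviewed and developed by Pepe in Ref. [6].

The MMES and GHZ states of Ref. [6] are all stabilizer states, and we study the problem for this whole class. Let $\kappa$ be the least $k$ such that the state is a nondegenerate eigenstate of a $k$-body Hamiltonian. Let $\eta$ be the least $w$ such that its stabilizer group is generated by operators acting on at most $w$ parties. The results of Van den Nest *et al.* [3] and Chen *et al.* [7] together give
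$$\lceil\eta/2\rceil\le\kappa\le\eta ,\tag{1}$$
and to our knowledge no better general bound has been proved.

A known way to lower the order of the interactions is to split a stabilizer into two factors and take their difference. This device appears in Refs. [5,7], and was recently made systematic by Dooley [8] and Hokkyo [9]. It produces an eigenstate, but it does not control the degeneracy. Nondegeneracy was obtained in Refs. [5,7] when the splitting only has to resolve a twofold degenerate level. In general, all the generators must be split, and the resulting terms are indefinite and do not commute.

We shall close the factor of two in (1), by proving that
$$\lceil\eta/2\rceil\le\kappa\le\lceil\eta/2\rceil+1\tag{2}$$
for every stabilizer state. We shall also see that the additional unit cannot be removed.

The plan is the following. Section 2 fixes the notation. In Section 3 we recall the ground state problem and the lower bound, and exhibit states for which the latter is not attained. Section 4 contains the proof of (2). In Section 5 we find the exact value of $\kappa$ for a large class of CSS states, with Hamiltonians that are short-range whenever the generators are. Section 6 is devoted to MMES. We conclude with the questions that remain open.

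## 2. Multipartite entanglement: stabilizer states

We consider $N$ qubits, grouped into $n$ parties. Parties made of several qubits are allowed in Sections 4 and 6.2, and in the derivation of (1). Elsewhere each party is one qubit.

A *string* is a tensor product of identities and Pauli matrices $X,Y,Z$, with a sign $\pm1$. Its *weight* is the number of parties on which it acts nontrivially. A Hamiltonian is *$k$-body* if it is a real combination of strings of weight at most $k$. We identify a vector $c\in\mathbb F_2^N$ with its support, and write $Z^c=\prod_{l\in c}Z_l$ and $X^c=\prod_{l\in c}X_l$.

A stabilizer state $|\psi\rangle$ is the unique state fixed by a group $S$ of $2^N$ commuting strings [10]. For every string $A$,
$$\langle\psi|A|\psi\rangle=\begin{cases}\pm1&\text{if }\pm A\in S,\\0&\text{otherwise.}\end{cases}\tag{3}$$
Besides $\eta$, we shall use the least weight $\delta\le\eta$ of an element of $S$ other than the identity.

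A state is *$t$-uniform* if all its reduced states on $t$ parties are maximally mixed. For stabilizer states this means $t<\delta$. A *perfect* MMES is an $\lfloor n/2\rfloor$-uniform state.

For $g\in S$ we put $\Pi_g=(1-g)/2$. If a string $A$ commutes with $g$, then
$$A\,\Pi_g=\tfrac12(A-Ag)\tag{4}$$
is Hermitian and annihilates $|\psi\rangle$. These are the split stabilizers of Refs. [5,7–9].

We shall use degenerate perturbation theory in the following form.

**Lemma 1.** *Let $H_0,V,R$ be Hermitian. Let $P$ project on $\ker H_0$, and let $G$ be the inverse of $H_0$ on the orthogonal complement, extended by zero. For all sufficiently small $\varepsilon\neq0$:*

*(a) $\dim\ker(H_0+\varepsilon V)\le\dim\ker PVP$;*

*(b) if $PVP=0$, then $\dim\ker(H_0+\varepsilon V+\varepsilon^2R)\le\dim\ker P(R-VGV)P$.*

*The kernels on the right are taken inside the range of $P$.*

Indeed, for small $\varepsilon$ the block of $H_0+\varepsilon V+\varepsilon^2R$ on the range of $1-P$ is invertible. The kernel therefore has the same dimension as that of the Schur complement,
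$$\varepsilon PVP+\varepsilon^2P(R-VGV)P+O(\varepsilon^3).$$
Both claims follow, since a small perturbation cannot lower the rank of a matrix.

## 3. The ground state problem

Let us first recall the origin of (1). The sum of the $\Pi_g$ over generators of weight at most $\eta$ has $|\psi\rangle$ as its nondegenerate ground state, so $\kappa\le\eta$.

No Hamiltonian of order $w<\eta$ has this ground state property [3]. The elements of weight at most $w$ generate a proper subgroup of $S$. Changing the signs in $S$ by a nontrivial character that equals one on this subgroup defines a state orthogonal to $|\psi\rangle$. By (3), the two states have the same energy in every $w$-body Hamiltonian.

Now let $|\psi\rangle$ be a nondegenerate eigenstate of a $k$-body Hamiltonian $H$, with energy $E$. As observed in Ref. [7], it is then the nondegenerate ground state of the $2k$-body Hamiltonian $(H-E)^2$. Hence $2k\ge\eta$.

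### 3.1. A counterexample: time reversal

The GHZ state has $\eta=n$ and saturates the lower bound for $n\ge3$. One might expect all stabilizer states to do so, apart from trivial cases. The next result shows that this is false.

**Theorem 1.** *Let $k$ be odd. A $(2k-1)$-uniform state of qubits is never a nondegenerate eigenstate of a $k$-body Hamiltonian.*

Suppose that $H|\psi\rangle=E|\psi\rangle$, and expand $H-E=\sum_Bh_BB$ in strings with sign $+1$ and weight at most $k$. We first use an argument of Ref. [2]. If $A$ is one of these strings and has weight at most $k-1$, then $AB$ has zero expectation value for every $B\ne A$ in the sum. Thus
$$0=\langle\psi|A(H-E)|\psi\rangle=h_A ,$$
and $H-E$ contains only strings of weight exactly $k$.

Time reversal is the antiunitary map that changes the sign of $X$, $Y$ and $Z$ on every qubit. Since $k$ is odd, it sends $H-E$ to $-(H-E)$. The positive and negative eigenvalues of $H-E$ are therefore equal in number. The Hilbert space has even dimension, so the level $E$ has even multiplicity. ∎

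Together with (2), this gives
$$\kappa=\eta/2+1\qquad\text{if }\ \delta=\eta\equiv2\pmod4 .\tag{5}$$
For instance, the twelve-qubit dodecacode state has $\delta=6$ and is generated by the cyclic shifts of a string of weight six [11]. It has $\kappa=4$, although (1) would allow $\kappa=3$.

Examples exist for every $\eta\equiv2\pmod4$. Consider the graph state with generators $g_v=X_v\prod_{w\sim v}Z_w$, on a $\Delta$-regular graph without cycles of length three or four. A standard count gives
$$\delta=\eta=\Delta+1.\tag{6}$$
To see this, take a product of generators over a set $U$, and fix $v\in U$. The product acts on all of $U$. It also acts on each neighbor of $v$ that lies outside $U$ and has no other neighbor in $U$. Each of the other $|U|-1$ vertices of $U$ excludes at most one neighbor of $v$, so the weight is at least $\Delta+1$.

One such graph is the incidence graph between the points of the grid $\{1,\dots,\Delta\}^\Delta$ and its axis-parallel lines.

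## 4. Few-body Hamiltonians with stabilizer eigenstates

We now come to the main result. The parties may contain any number of qubits.

**Theorem 2.** *Every stabilizer state is a nondegenerate eigenstate of a $k$-body Hamiltonian with $k=\lceil\eta/2\rceil+1$. The Hamiltonian can be taken to be a sum of $O(N^2)$ strings.*

The case $\eta=1$ follows from (1), so we assume $\eta\ge2$, and hence $N\ge2$. We shall build a family of Hamiltonians that annihilate both $|\psi\rangle$ and a product state. A reduction modulo two will show that generically there are no other zero modes. One more term will then remove the product state from the kernel.

### 4.1. Choice of the local bases

Clifford unitaries acting within single parties change neither $\eta$ nor $\kappa$. We use them to arrange two properties:

(i) No element of $S$ other than the identity is diagonal in the computational basis.

(ii) There are $g_0\in S$, $g_0\ne1$, and a string $A_0=Z^{c_0}$ commuting with it, such that $A_0$ and $A_0g_0$ have weight at most $k$.

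Take $g_0$ of weight $\delta$. Rotate it so that, in each party of its support, it acts as $Z$ on one qubit and trivially on the others. If $c_0$ consists of $\lfloor\delta/2\rfloor$ of these qubits, (ii) holds.

For (i) we use the argument by which stabilizer states are reduced to graph states [12]. Call a group of strings *free* if none of its elements, except the identity, belongs to $S$ up to a sign. The group generated by the $Z_l$ with $l\in c_0$ is free, since its weights are below $\delta$.

Suppose that a free group is generated by single-qubit Pauli matrices on distinct qubits, and let $l$ be a further qubit. Then either $X_l$ or $Z_l$ can be added without losing freeness. Otherwise $S$ would contain, up to signs, $BX_l$ and $B'Z_l$ with $B,B'$ in the group, and these two strings anticommute.

We continue until all the qubits are included, and apply a Hadamard gate wherever $X_l$ was chosen. This gives (i) and preserves (ii).

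By (i) and (3), the vectors
$$|\psi_s\rangle=Z^s|\psi\rangle,\qquad s\in\mathbb F_2^N,$$
form an orthonormal basis. Let $\xi(g)\in\mathbb F_2^N$ be the set of qubits on which $g$ acts as $X$ or $Y$. Again by (i), $\xi$ is an isomorphism from $S$ to $\mathbb F_2^N$, and
$$g|\psi_s\rangle=(-1)^{\xi(g)\cdot s}|\psi_s\rangle .\tag{7}$$
Every string is, up to a power of $i$, of the form $Z^ag$ with $g\in S$. It therefore maps $|\psi_s\rangle$ to $|\psi_{s+a}\rangle$ times a power of $i$.

### 4.2. The Hamiltonian

Choose independent generators $g_1,\dots,g_N$ of weight at most $\eta\le2k-2$, and put $\xi_j=\xi(g_j)$. Let $e_l$ denote the unit vectors. The hyperplane $\{c:\xi_j\cdot c=0\}$ has a basis $\mathcal C_j$ consisting of the $e_l$ with $l\notin\xi_j$ and of pairs $e_l+e_m$ with $l,m\in\xi_j$.

Fix $c\in\mathcal C_j$, and let $t\in\{1,2\}$ be the number of parties that it touches. If $t=2$, both parties lie in the support of $g_j$. In either case, at most $2(k-t)$ parties of that support are not touched by $c$. Divide them into two sets of at most $k-t$ parties each, and let $A_{j,c}$ be the factor of $g_j$ acting on the first set. We define
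$$T_{j,c}=\Pi_{g_j}\,A_{j,c}\,(1-Z^c).\tag{8}$$

The three factors commute, so $T_{j,c}$ is Hermitian. It is a combination of four strings. The strings $A_{j,c}$ and $A_{j,c}Z^c$ act within the first set and the parties touched by $c$. The strings $g_jA_{j,c}$ and $g_jA_{j,c}Z^c$ act within the second set and the parties touched by $c$. Thus $T_{j,c}$ is $k$-body.

The first factor in (8) annihilates $|\psi\rangle$, and the last one annihilates $|\varphi\rangle=|0\cdots0\rangle$. These two states are linearly independent by (i). For all real couplings, they are zero modes of
$$H(\lambda)=\sum_{j=1}^N\sum_{c\in\mathcal C_j}\lambda_{j,c}\,T_{j,c}.\tag{9}$$

### 4.3. Counting the zero modes

**Lemma 2.** *There are real couplings for which the kernel of $H(\lambda)$ is spanned by $|\psi\rangle$ and $|\varphi\rangle$.*

In the basis $|\psi_s\rangle$, each $T_{j,c}$ has entries in $\mathbb Z[i]$. The minors of $H(\lambda)$ are thus polynomials in the couplings, with coefficients in $\mathbb Z[i]$. It is enough to show that one minor of order $2^N-2$ is a nonzero polynomial, since such a polynomial cannot vanish at all real points.

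We apply the ring homomorphism $\mathbb Z[i]\to\mathbb F_2$ that sends $i$ to $1$, and let the couplings take values in the algebraic closure $\mathbb F$ of $\mathbb F_2$. We must find values for which the reduced matrix $\bar H$ has rank at least $2^N-2$.

The reduced matrices act on functions of $s\in\mathbb F_2^N$ with values in $\mathbb F$. All phases have disappeared, so each string has become a translation $\tau_a$ of the argument. By (7), $\Pi_{g_j}$ has become multiplication by the linear function $x_j(s)=\xi_j\cdot s$. Hence
$$\bar T_{j,c}=x_j\,\tau_a\,(1+\tau_c)\tag{10}$$
for some $a$ depending on $j$ and $c$.

Write the functions as multilinear polynomials in $s_1,\dots,s_N$. The factors in (10) act as follows.

- In characteristic two, $1+\tau_c$ lowers the degree by at least one. On the leading terms it acts as $\partial_c=\sum_lc_l\,\partial/\partial s_l$.
- The translation $\tau_a$ does not change the leading terms.
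- Multiplication by $x_j$ raises the degree by at most one. Since $s_l^2=s_l$, products with a repeated variable do not contribute to the leading terms.

It follows that $\bar H$ is block triangular with respect to the degree. Its diagonal blocks are those of the derivation
$$\mathcal D=\sum_{j=1}^Nx_j\,\partial_{\gamma_j},\qquad\gamma_j=\sum_{c\in\mathcal C_j}\lambda_{j,c}\,c,\tag{11}$$
of the algebra $\mathbb F[s_1,\dots,s_N]/(s_1^2,\dots,s_N^2)$. Notice that the strings $A_{j,c}$ have dropped out.

The operator (11) can be diagonalized like a free-fermion Hamiltonian. The $x_j$ form a basis of the linear forms, on which
$$\mathcal D\,x_i=\sum_jM_{ji}\,x_j,\qquad M_{ji}=\xi_i\cdot\gamma_j .$$
Choose a basis $y_1,\dots,y_N$ of linear forms in which $M$ is triangular, with eigenvalues $\mu_1,\dots,\mu_N$. Every linear form has zero square in this algebra, so the products $\prod_{i\in I}y_i$ form a basis of it. By the Leibniz rule, $\mathcal D$ is triangular in this basis. The eigenvalues of $\bar H$, counted with multiplicity, are therefore the subset sums
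$$\sum_{i\in I}\mu_i,\qquad I\subseteq\{1,\dots,N\}.\tag{12}$$

The only constraint on $\gamma_j\in\mathbb F^N$ is $\xi_j\cdot\gamma_j=0$, and the $\xi_i$ form a basis. Hence $M$ can be *any* matrix with zero diagonal.

Take $\mu_1,\dots,\mu_{N-1}\in\mathbb F$ linearly independent over $\mathbb F_2$, and let $\mu_N$ be their sum. The companion matrix of the polynomial with roots $\mu_1,\dots,\mu_N$ has zero diagonal, because these roots sum to zero. We choose it as $M$. The sum (12) then vanishes only for the empty set and for the full set. So $\bar H$ has rank at least $2^N-2$, which proves the lemma. ∎

### 4.4. Removing the last degeneracy

The operator $T_0=A_0\Pi_{g_0}$ is $k$-body by (ii), and annihilates $|\psi\rangle$. The string $A_0=Z^{c_0}$ fixes $|\varphi\rangle$, while $A_0g_0$ is not diagonal by (i). Hence
$$\langle\varphi|T_0|\varphi\rangle=\tfrac12 .$$
The compression of $T_0$ to the two-dimensional kernel in Lemma 2 is therefore nonzero. By Lemma 1(a), the kernel of
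$$H(\lambda)+\lambda_0T_0\tag{13}$$
is spanned by $|\psi\rangle$ for small $\lambda_0\ne0$. This Hamiltonian contains at most $4N(N-1)+2$ strings, and Theorem 2 is proved. ∎

The determinant of (13) on the orthogonal complement of $|\psi\rangle$ is a polynomial in the couplings, and we have shown that it is nonzero. Thus $|\psi\rangle$ is nondegenerate for *almost every* choice of $(\lambda,\lambda_0)$.

Both values in (2) occur for each $\eta\equiv2\pmod4$ with $\eta\ge6$. The GHZ state of $\eta$ qubits has the smaller one [5], and the graph states of Section 3.1 have the larger one. In particular, $\kappa$ is not a function of $\eta$ alone.

## 5. Local Hamiltonians with CSS eigenstates

The Hamiltonian (13) may couple distant qubits, and its order exceeds the lower bound by one. Both drawbacks can be removed for most CSS states, namely
$$|\psi\rangle\propto\sum_{z\in C}|z\rangle ,$$
where $C\subseteq\mathbb F_2^n$ is a linear code. The stabilizer group is generated by the $X^u$ with $u\in C$ and the $Z^v$ with $v\in D=C^\perp$. Up to Hadamard gates, this class contains all graph states on bipartite graphs.

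**Theorem 3.** *Let $k\ge2$. Suppose that $C$ and $D$ are spanned by sets $\mathcal U$ and $\mathcal V$ of words of weight at most $2k$, and less than $2k$ if $k$ is odd. Then $|\psi\rangle$ is a nondegenerate eigenstate of a $k$-body Hamiltonian, each of whose terms acts within the support of a word of $\mathcal U$ or $\mathcal V$. In particular, $\kappa=\lceil\eta/2\rceil$ for every CSS state with $\eta\not\equiv2\pmod4$.*

The last statement follows from the first and from (1). Indeed, the weight of $X^uZ^v$ is at least that of $u$ and of $v$, so both codes are spanned by words of weight at most $\eta$. The case $\eta=1$ is trivial.

In the proof, a diagonal Hamiltonian will confine the zero modes to the code $C$, and the $X$ generators will act at second order.

### 5.1. The diagonal part

Every word of $C$ is a disjoint union of *minimal* words, which contain no other nonzero word of $C$. We may therefore assume that the words of $\mathcal U$ are minimal. We also add to $\mathcal V$ all the words of $D$ of weight two that are contained in a word of $\mathcal U$. Neither change affects the claim on the supports.

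A word is *light* if its weight is at most $k$, and *heavy* otherwise. For a heavy word $y\in\mathcal U\cup\mathcal V$ of weight $w$, let $t$ be the least even integer with $t\ge w-k$. The hypothesis on the weights gives $2\le t\le k$. Moreover,
$$2w=2(w-k)+2k\ge2(t-1)+2t\ge3t .$$

We call any $t$-element subset of $y$ a *half* of $y$. A half and its complement in $y$ both have at most $k$ elements. Since $3t/2\le w$, every half belongs to a *triangle*, that is, a triple of halves with $b_1+b_2+b_3=0$.

We say that a word $x$ *cuts* $y$ if $x\cap y$ is neither empty nor all of $y$. If $y$ is heavy, it then has a half $b$ with $x\cdot b=1$. Indeed, the parity of $x\cdot b$ can be changed by exchanging an element of $x\cap y$ with an element of $y\setminus x$.

Consider the $k$-body diagonal Hamiltonian
$$f=\sum_{v\in\mathcal V}\sum_b\alpha_{v,b}\,Z^b\,\Pi_{Z^v},\tag{14}$$
where $b$ runs over the halves of $v$ if $v$ is heavy, and $b=0$ if $v$ is light. Its eigenvalue $f(z)$ vanishes for $z\in C$. For $z\notin C$ it is a nonzero linear form in the couplings $\alpha$.

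The energy denominators $1/f(z)$ have no definite sign in general. The next lemma shows that suitable averages of them can be made positive. If $\sigma$ is a coset of $C$ and $v\in D$, we write $v\cdot\sigma$ for the common value of $v\cdot z$ on $\sigma$.

**Lemma 3.** *Let $U\subseteq C$ be a subspace, and let $v\in\mathcal V$ be light or cut by a word of $U$. If $v\cdot\sigma=1$, there are couplings $\alpha$ for which $f$ has no zero on $\sigma$ and*
$$\frac1{|U|}\sum_{u\in U}\frac1{f(z+u)}\ge\frac13\qquad\text{for all }z\in\sigma .$$

If $v$ is light, take $f=\Pi_{Z^v}$. Otherwise choose $u\in U$ and a triangle of $v$ with $u\cdot b_3=1$, and take
$$f=(Z^{b_1}-Z^{b_2}+Z^{b_3})\,\Pi_{Z^v}.\tag{15}$$
On $\sigma$, this function equals $1$ where $b_3\cdot z=0$, and equals $1$ or $-3$ elsewhere. Exactly half of the points of $z+U$ are of the first kind, so the average is at least $\frac12(1-\frac13)$. ∎

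### 5.2. Ordering the X generators

An operator $X^a\Pi_{X^u}$, with $a$ a half of $u$, maps the span of $C$ to the span of the coset $a+C$. Terms that lead to the same coset interfere at second order. We control this by an appropriate ordering.

**Lemma 4.** *Let $U_0$ be the span of the light words of $\mathcal U$. There are distinct cosets $\sigma_1,\dots,\sigma_r\neq C$, sets $\mathcal U_i\subseteq\mathcal U$ of heavy words having a half in $\sigma_i$, and words $v_i\in\mathcal V$ with $v_i\cdot\sigma_i=1$, with the following properties. The spaces $U_i=U_{i-1}+\operatorname{span}\mathcal U_i$ increase strictly up to $U_r=C$, and each step is of one of two types:*

*(I) $v_i$ is light or is cut by a word of $U_{i-1}$;*

*(II) $\mathcal U_i$ consists of a single word, which cuts $v_i$.*

We begin with a remark. *For every heavy $u\in\mathcal U$ there is a $v\in\mathcal V$ that cuts $u$, and is either light or cut by $u$.*

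Suppose not. Then each $v\in\mathcal V$ is disjoint from $u$, contains $u$, or is contained in $u$. Since $u$ is minimal, duality shows that the restrictions of the words of $D$ to $u$ are all the even subsets of $u$. The words of $D$ contained in $u$ thus form a subspace of index at most two in the space of even subsets.

Take three elements of $u$. The three pairs that they form sum to zero, so one of them lies in this subspace. This pair belongs to $\mathcal V$, is light and cuts $u$, which is a contradiction. The remark is proved.

We now construct the steps inductively. Before step $i$, call a word of $\mathcal V$ *active* if it is light or is cut by a word of $U_{i-1}$. Active words remain active, and $v_i$ is always active after step $i$. Each coset $\sigma$ defines a function $v\mapsto v\cdot\sigma$ on the active words. We maintain two conditions:

- In a step of type I, $\mathcal U_i$ contains all the heavy words of $\mathcal U$ with a half in $\sigma_i$.
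- The cosets used in steps of type II define linearly independent functions on the active words.

If $U_{i-1}\ne C$, choose $u\in\mathcal U\setminus U_{i-1}$, which is heavy, and let $v$ be given by the remark. Take a triangle $a_1,a_2,a_3$ of $u$ with $v\cdot a_1=1$, and put $\rho_l=a_l+C$.

By minimality of $u$, none of these cosets is $C$. Since they sum to zero, they are distinct. None of them was used in a step of type I, for otherwise $u$ would belong to $U_{i-1}$. There are two cases.

*Some $\rho_l$ is nonzero on the active words.* The nonzero functions among the three sum to zero, so their cosets cannot all have been used in steps of type II. We take an unused one as $\sigma_i$, and an active $v_i$ with $v_i\cdot\sigma_i=1$, and make a step of type I.

*All three vanish on the active words.* Then none of them has been used. Moreover $v$ is not active, because $v\cdot\rho_1=1$. So $v$ is heavy, and hence is cut by $u$. We make a step of type II with $\sigma_i=\rho_1$, $\mathcal U_i=\{u\}$ and $v_i=v$. The new coset vanishes on the previously active words but not on $v$, so linear independence is preserved.

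In both cases $u\in U_i$, and the process ends with $U_r=C$. ∎

### 5.3. The effective Hamiltonian

For each $u\in\mathcal U_i$ choose a half $a(u)\in\sigma_i$, and set
$$h_i=\sum_{u\in\mathcal U_i}\beta_u\,X^{a(u)}\,\Pi_{X^u},$$
where the $\beta_u$ are distinct powers of two. This operator is diagonal in the $X$ basis. A nonempty signed sum of distinct powers of two cannot vanish, so its kernel consists exactly of the vectors fixed by all $X^u$ with $u\in\mathcal U_i$. Our Hamiltonian is
$$H=f+\varepsilon V+\varepsilon^2R,\qquad V=\sum_{i=1}^r\nu_ih_i,\qquad R=\sum_{u\in\mathcal U\text{ light}}\Pi_{X^u}.\tag{16}$$
It is $k$-body, has the required supports and annihilates $|\psi\rangle$.

For generic $\alpha$, the projector $P$ on $\ker f$ is the projector on the span of $C$, and $G=1/f$ on the complement. The $h_i$ map the range of $P$ to the spans of distinct cosets other than $C$. Therefore $PVP=0$ and
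$$P(R-VGV)P=PRP-\sum_{i=1}^r\nu_i^2K_i,\qquad K_i=Ph_iGh_iP.\tag{17}$$

Let $P_i$ project on the vectors in the range of $P$ that are fixed by all $X^u$ with $u\in U_i$. Then $P_r=|\psi\rangle\langle\psi|$ and $K_iP_i=0$. We claim that, for generic $\alpha$, the compression of $K_i$ to the range of $P_{i-1}-P_i$ is invertible.

Its determinant is a rational function of $\alpha$, defined whenever $f$ has no zero on $\sigma_i$. It is enough to find one $\alpha$ for which the compression is positive definite.

Let $|\chi\rangle\ne0$ belong to the range of $P_{i-1}-P_i$. The vector $h_i|\chi\rangle$ is nonzero, is supported on $\sigma_i$, and is fixed by $X^u$ for $u\in U_{i-1}$. In a step of type II it is also an eigenvector of $X^u$ for the single word $u\in\mathcal U_i$. Hence
$$p(z)=|\langle z|h_i|\chi\rangle|^2$$
is invariant under translations by $U$, where $U=U_{i-1}$ in type I and $U=U_i$ in type II. In both cases Lemma 3 applies to $U$, $v_i$ and $\sigma_i$. With the couplings that it provides,
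$$\langle\chi|K_i|\chi\rangle=\sum_{z\in\sigma_i}\frac{p(z)}{f(z)}=\sum_{z\in\sigma_i}p(z)\,\frac1{|U|}\sum_{u\in U}\frac1{f(z+u)}>0 .$$
This proves the claim.

Fix $\alpha$ so that $f$ has no zero outside $C$ and all $r$ determinants are nonzero. Inside the range of $P$, the kernel of $PRP$ is the range of $P_0$. Add the terms $-\nu_i^2K_i$ one at a time, each with a sufficiently small $\nu_i\ne0$. By Lemma 1(a), the kernel after the $i$-th addition is exactly the range of $P_i$.

The kernel of (17) is thus spanned by $|\psi\rangle$. By Lemma 1(b), so is that of (16) for small $\varepsilon\ne0$. This proves Theorem 3. ∎

### 5.4. Examples

The cluster state on a honeycomb lattice has generators of weight at most four. It is therefore a nondegenerate eigenstate of a *two-body* Hamiltonian that couples only nearest and next-nearest neighbors. On a square lattice with open boundaries, short-range three-body interactions suffice.

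Two-body interactions within stars and plaquettes also suffice for a surface code state [13] with no logical qubit and with checks of weight at most four.

Finally, consider a $\Delta$-regular bipartite graph without cycles of length four. Equations (5) and (6) and Theorem 3 determine $\kappa$ for every $\Delta\ge1$:
$$\kappa=\begin{cases}(\Delta+3)/2&\text{if }\Delta\equiv1\pmod4,\\ \lceil(\Delta+1)/2\rceil&\text{otherwise.}\end{cases}\tag{18}$$

## 6. Hamiltonians with MMES eigenstates

### 6.1. Six qubits

The examples of Refs. [4,6] stop at five qubits. A perfect MMES $|M_6\rangle$ of six qubits is given by the hexacode [11], with generators
$$\begin{aligned}g_1&=Z_1Z_2Z_3Z_4,&g_3&=X_1X_2X_3X_4,&g_5&=Z_2Z_4X_5Y_6,\\g_2&=Z_3Z_4Z_5Z_6,&g_4&=X_3X_4X_5X_6,&g_6&=X_2X_4Y_5Z_6.\end{aligned}$$
Here $\delta=\eta=4$, so Theorem 2 gives $\kappa\le3$. Although Theorem 3 does not apply, its method shows that $\kappa=2$.

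Define the two-body operators
$$f=(Z_1Z_2-Z_1Z_3+Z_2Z_3)\,\Pi_{g_1}+(Z_5Z_6-Z_4Z_6+Z_4Z_5)\,\Pi_{g_2},$$
$$R=X_1X_2\,\Pi_{g_3}+2X_3X_4\,\Pi_{g_4},\qquad T_5=Z_2X_5\,\Pi_{g_5},\qquad T_6=X_2Z_6\,\Pi_{g_6}.$$
Then *$|M_6\rangle$ is a nondegenerate eigenstate of*
$$H_6=f+\varepsilon\nu\,(T_5+T_6)+\varepsilon^2R\tag{19}$$
*for sufficiently small $\nu\ne0$ and, given $\nu$, sufficiently small $\varepsilon\ne0$.*

Each bracket in $f$ takes only the values $1$ and $-3$, so $\ker f$ is the subspace $g_1=g_2=1$. The operator $R$ preserves this subspace. Its kernel there is the space $W$ defined by $g_1=g_2=g_3=g_4=1$.

The operator $T_5$ maps $\ker f$ to the sector $(g_1,g_2)=(1,-1)$, and $T_6$ maps it to the sector $(-1,1)$. There is thus no first-order term and no cross term at second order.

For $|\chi\rangle\in W$, the vector $T_5|\chi\rangle$ lies in an eigenspace of $g_3$, which anticommutes with $Z_4Z_5$. Likewise, $T_6|\chi\rangle$ lies in an eigenspace of $g_4$, which anticommutes with $Z_2Z_3$. Averaging $1/f$ as in Lemma 3, we find
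$$\langle\chi|(T_5+T_6)\,G\,(T_5+T_6)|\chi\rangle\ge\tfrac13\left(\|\Pi_{g_5}\chi\|^2+\|\Pi_{g_6}\chi\|^2\right).$$
The right-hand side vanishes only on multiples of $|M_6\rangle$. The statement follows from Lemma 1(a), applied to $\nu^2$, and then from Lemma 1(b).

### 6.2. Any number of parties

Perfect MMES exist for every $n$ if the parties are large enough. If each party has $m$ qubits and $2^m\ge n$, the uniform superposition of the words of a Reed-Solomon code of length $n$ and dimension $\lfloor n/2\rfloor$ is a perfect MMES [14]. It is also a stabilizer state.

Let $|\psi\rangle$ be any perfect stabilizer MMES of $n\ge2$ parties with $m$ qubits each. Uniformity gives $\eta\ge\lfloor n/2\rfloor+1$.

The number of independent stabilizers supported on a set of parties equals its number of qubits minus its entropy in bits [15]. For a set of $p\ge n/2$ parties, this number is $m(2p-n)$.

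Fix a set of $\lceil n/2\rceil$ parties. Adjoining any one of the other $\lfloor n/2\rfloor$ parties gives $2m$ new generators. Those obtained from different parties are independent, since they act on different parties outside the fixed set. In total we obtain
$$m\left(2\lceil n/2\rceil-n\right)+2m\lfloor n/2\rfloor=mn$$
independent generators, so $\eta\le\lceil n/2\rceil+1$. By (2),
$$\left\lfloor\frac n4\right\rfloor+1\le\kappa\le\left\lfloor\frac{n+1}4\right\rfloor+2 .\tag{20}$$
A perfect stabilizer MMES therefore requires interactions among about a quarter of the parties. This is about half the order required by a GHZ state of $n$ qubits.

## 7. Conclusions and outlook

We have extended the results of Refs. [4–6] from GHZ states and small MMES to all stabilizer states. The order of the interactions needed for a nondegenerate eigenstate is half of that needed for a nondegenerate ground state, up to rounding and one additional unit. Time reversal can make this unit necessary. For CSS states with $\eta\not\equiv2\pmod4$ it is never necessary, and the Hamiltonian is as short-ranged as the generators.

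We have not decided between the two values in (2) for every state. The question remains open for general non-CSS states, and for general CSS states with $\eta\equiv2\pmod4$. We know of no obstruction other than the mechanism of Section 3.1. Our proofs also give no useful bound on the distance to the neighboring levels, and do not locate the eigenstate in the spectrum. Both quantities would matter in a protocol that prepares these states by addressing their energy.
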